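\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\PD}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\title{Gauge invariances in the Calder\'on problem for polyharmonic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Calder\'on problem for $(-\Delta)^m+Q$, where $Q$ has order $2m-1$, in dimensions $n\ge2$. We determine the kernel of the linearized problem for every $m$, with measurements on an arbitrary open subset of the boundary. It is parametrized by $m$ scalar functions, only one of which comes from conjugation. We also show that for every $m\ge 2$ the nonlinear problem, with smooth complex coefficients, does not have uniqueness up to conjugation.
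\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $m\ge1$, and fix a bounded connected open set $\Omega\subset\R^n$ with smooth boundary. This article is about the operators
\begin{equation}\label{operator}
\Lc=(-\Delta)^m+Q,\qquad Q=\sum_{|\alpha|\le 2m-1}q_\alpha(x)\,\PD^\alpha .
\end{equation}
Unless stated otherwise, the $q_\alpha$ are complex valued and belong to $C^\infty(\Ob)$. The boundary values of solutions form the Cauchy data set
\[
C_{\Lc}=\{(\PD_\nu^ju|_{\PD\Omega})_{0\le j\le 2m-1}\,:\,u\in H^{2m}(\Omega),\ \Lc u=0\}.
\]
If $\varphi$ vanishes to order $2m$ on $\PD\Omega$, then $\Lc$ and $e^{-\varphi}\Lc e^{\varphi}$ have the same Cauchy data set. The inverse problem asks whether $C_\Lc$ determines $\Lc$ up to this conjugation.

For $m=1$ the problem goes back to Calder\'on \cite{Cal}; see the survey \cite{Uhl}. For $m\ge2$, first order perturbations were recovered in \cite{KLU1,KLU2} and second order perturbations in \cite{BG1,BG2}. Perturbations of order up to $m$, with a structural condition on the top coefficient, were treated in \cite{BKS,BK}. See \cite{BFG} for nonsmooth coefficients and \cite{BKP} for dimension two. For $n\ge3$ none of these results goes beyond order $m$.

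Sahoo and Salo \cite{SS} reached higher orders by linearizing at $Q=0$. For full data and $n\ge3$ they proved that the linearized problem is injective on perturbations of order at most $2m-2$. For order $2m-1$ they stated uniqueness up to conjugation when $m=2,3$, and under a structural assumption when $m\ge4$. The linearized problem with data on an arbitrary open subset of the boundary was solved for $m=1$ and scalar potentials in \cite{DKSU}, with extensions to analytic backgrounds in \cite{SU,BLU}. Agrawal, Jaiswal and Sahoo \cite{AJS} treated $m=2$ and perturbations of the form $a^2\Delta+a^1\cdot\nabla+a^0$, and left general anisotropic perturbations open. Products of three or more biharmonic functions were considered in \cite{ABK}.

In this article we solve the linearized problem for all $m\geq 1$ and $n\ge2$, with local data and with no assumption on the structure or the boundary values of $Q$. The answer differs from the one stated in \cite{SS}: besides conjugation there are $m-1$ further gauge invariances, each depending on an arbitrary function. We then turn to the nonlinear problem. For every $m\ge2$ we construct an infinite dimensional family of operators \eqref{operator} which have the same Cauchy data set and are pairwise non-conjugate.

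For the linearized problem we use Calder\'on's exponential solutions in place of momentum ray transforms. As in \cite{DKSU,AJS}, we enlarge the domain, use its Green operator, and apply a Kelvin transform. The local step is then reduced to a one dimensional Paley--Wiener argument and a lemma on polynomials. The nonlinear examples use periodic coefficients which extend holomorphically to a half plane. The fact that such coefficients do not change Floquet multipliers is familiar from the work of Gasymov \cite{Gas}.

The article is arranged as follows. Section \ref{sec:main} contains the main results. Section \ref{sec:gauge} describes the gauge transformations, and Section \ref{sec:local} recovers the coefficients locally. The linearized problem is solved in Section \ref{sec:global}, and the nonlinear examples are constructed in Section \ref{sec:nonlinear}. Two algebraic lemmas are proved in Section \ref{sec:lemmas}. Appendix \ref{sec:kelvin} recalls the Kelvin transform.

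\section{Linearization and main results}\label{sec:main}

Let $d$ be the distance to $\PD\Omega$. For $f\in C^\infty(\Ob)$ and $\Sigma\subset\PD\Omega$, we write $f=O(d^j)$ on $\Sigma$ if $\PD_\nu^if=0$ on $\Sigma$ for all $i<j$. Fix a nonempty open set $\Gamma\subset\PD\Omega$ and put
\[
\Hc_\Gamma=\{u\in C^\infty(\Ob)\,:\,\Delta^mu=0,\ \ u=O(d^m)\text{ on }\PD\Omega\setminus\Gamma\}.
\]
Suppose that clamped boundary data are prescribed on $\Gamma$, are zero elsewhere, and that the remaining Cauchy data are measured on $\Gamma$. Linearizing these measurements at the zero perturbation, as in \cite[Section 2]{SS} and \cite[Appendix A]{AJS}, leads to the identity
\begin{equation}\label{identity}
\int_\Omega (Qu)\,v\,dx=0\qquad\text{for all }u,v\in\Hc_\Gamma .
\end{equation}
The linearized problem is to describe all $Q$ satisfying \eqref{identity}. For $\Gamma=\PD\Omega$ this is \cite[Question 2.1]{SS}.

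Let $\varphi\in C_c^\infty(\Omega)$. The commutator $[\Delta^m,\varphi]$, which is the linearization of conjugation, satisfies \eqref{identity}. So does the iterated commutator
\begin{equation}\label{ad}
\ad_\Delta^{2m-1}\varphi=\sum_{j=0}^{2m-1}(-1)^j\binom{2m-1}{j}\Delta^{2m-1-j}\,\varphi\,\Delta^j ,
\end{equation}
because every term has a factor $\Delta^m$ on its left or on its right. This operator has order $2m-1$, and its principal symbol is $(2\zeta\cdot\nabla)^{2m-1}\varphi$.

To describe all such operators, let $\phi=(\phi_0,\dots,\phi_{m-1})$ be an $m$-tuple of functions or distributions, and define
\begin{equation}\label{Aphi}
A_\phi u(x)=\sum_{k=0}^{m-1}\int_0^1t^{m-1-k}\,\Delta_z^k\Big[\phi_k(x+tz)\,u\big(x-(1-t)z\big)\Big]_{z=0}\,dt,
\end{equation}
\begin{equation}\label{Qphi}
Q_\phi=\Delta^mA_\phi-A_\phi^t\Delta^m .
\end{equation}
Here $A_\phi$ is a differential operator of order at most $2m-2$, and $A_\phi^t$ is its formal transpose. We show in Section \ref{sec:gauge} that $Q_\phi$ has order at most $2m-1$. The component $\phi_0$ contributes $\frac1m[\Delta^m,\phi_0]$. For $m=2$,
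\[
A_\phi=\tfrac12\phi_0+\tfrac13\big(\phi_1\Delta-\nabla\phi_1\cdot\nabla+(\Delta\phi_1)\big),\qquad
Q_\phi=\tfrac12\big[\Delta^2,\phi_0+(\Delta\phi_1)\big]-\tfrac16\ad_\Delta^3\phi_1 .
\]
If $Q_\phi=0$, then $A_\phi$ is a symmetry of $\Delta^m$. Such symmetries were classified in \cite{EL,GS,Mic}, and $A_\phi$ is modelled on those associated with generalized conformal Killing scalars. Here $\phi$ is not required to solve any equation.

Our first main result is the following.

\begin{theorem}\label{thm:linear}
The operator $Q$ satisfies \eqref{identity} if and only if $Q=Q_\phi$ for some $\phi\in C^\infty(\Ob)^m$ such that
\begin{itemize}
\item[(B1)] every coefficient of $A_\phi$ is $O(d^{2m})$ on $\Gamma$;
\item[(B2)] $\phi_k=O(d^k)$ on $\PD\Omega$ for $0\le k\le m-1$.
\end{itemize}
The tuple $\phi$ is uniquely determined by $Q$.
\end{theorem}

In particular every $\phi\in C_c^\infty(\Omega)^m$ is allowed. The additional gauges disappear under conditions on the principal symbol $\sum_{|\alpha|=2m-1}q_\alpha\zeta^\alpha$.

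\begin{corollary}\label{cor}
Assume that $Q$ satisfies \eqref{identity}.
\begin{itemize}
\item[1.] If $Q$ has order at most $2m-2$, then $Q=0$. This remains true for coefficients in $L^\infty(\Omega)$.
\item[2.] If the principal symbol is divisible by $(\zeta\cdot\zeta)^{m-1}$, then $Q=[\Delta^m,\varphi]$, where $\varphi\in C^\infty(\Ob)$ and $\varphi=O(d^{2m})$ on $\Gamma$.
\end{itemize}
\end{corollary}

\begin{remark}
Part 1 contains \cite[Theorem 2.1]{SS} and the main theorems of \cite{DKSU,AJS}. Part 2 extends \cite[Theorem 2.3(2)]{SS} to local data, once the conjugation in the conclusion of that theorem is replaced by its linearization.

On the other hand, \cite[Theorem 2.3(1)]{SS} is not correct as stated in the arXiv version. It asserts for $m=2,3$ that \eqref{identity} forces the principal symbol to be divisible by $(\zeta\cdot\zeta)^{m-1}$. For $0\ne\varphi\in C_c^\infty(\Omega)$, the symbol of \eqref{ad} is not divisible by $\zeta\cdot\zeta$. Otherwise $(\PD_1+i\PD_2)^{2m-1}\varphi=0$, which is impossible for such $\varphi$. The term $\nabla^{2m-1}\varphi$ does appear in \cite[Proposition 4.3]{SS}, and \eqref{ad} shows that it cannot be removed.
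\end{remark}

Our second main result concerns the nonlinear problem.

\begin{theorem}\label{thm:nonlinear}
Let $m\ge2$ and let $B\Subset\Omega$ be a ball. There are operators $\Lc_\beta$ of the form \eqref{operator}, equal to $(-\Delta)^m$ outside $B$ and indexed by an infinite dimensional vector space $\mathcal V$, with the following properties.
\begin{itemize}
\item[1.] $C_{\Lc_\beta}=C_{\Lc_0}$ for all $\beta\in\mathcal V$.
\item[2.] If $\beta_1\ne\beta_2$, there is no smooth $\varphi$ with $\Lc_{\beta_2}=e^{-\varphi}\Lc_{\beta_1}e^{\varphi}$.
\item[3.] $\Lc_0-(-\Delta)^m$ has real coefficients and order at most $2m-2$. The coefficients of $\Lc_{\epsilon\beta}$ tend to those of $\Lc_0$ in $C^\infty(\Ob)$ as $\epsilon\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
For $m=2$ the perturbations in Theorem \ref{thm:nonlinear} have order three, one more than in the uniqueness theorem of \cite{BG2}. The examples with $\beta\neq0$ have complex coefficients, and $\Lc_0$ is not $(-\Delta)^m$. We do not know whether real examples exist, or whether $(-\Delta)^m$ itself is determined up to conjugation. Nor do we settle the nonlinear problem for perturbations of order between $m+1$ and $2m-2$.
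\end{remark}

\section{Gauge transformations}\label{sec:gauge}

All pairings $\langle\cdot,\cdot\rangle$ and dot products are bilinear. Operators may have distributions as coefficients, and are then applied only to smooth functions. For $f\in\mathcal E'(\R^n)$ and $\xi\in\C^n$, put $\hat f(\xi)=\langle f,e^{-\xi\cdot x}\rangle$. If $P=\sum p_\alpha\PD^\alpha$ has coefficients in $\mathcal E'(\R^n)$, put
\[
\hat P(\xi,\zeta)=\sum\hat p_\alpha(\xi)\zeta^\alpha=\langle Pe^{\zeta\cdot x},e^{-(\xi+\zeta)\cdot x}\rangle .
\]
Let $\Pc$ be the space of polynomials in $\zeta$ of degree at most $2m-1$. A linear functional $N(\xi)$ on $\Pc$ which depends polynomially on $\xi$ defines a constant coefficient operator $P\mapsto N(\PD)P$ acting on the coefficients of $P$. In the compactly supported case, $N(\PD)P$ has transform $N(\xi)\hat P(\xi,\cdot)$. We abbreviate
\[
a=\zeta\cdot\zeta,\qquad b=(\xi+\zeta)\cdot(\xi+\zeta),\qquad\gamma=\xi\cdot\xi .
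\]

\subsection{Symbols}
The square of the vector $t\xi-(1-t)\zeta$ is $t^2b-t(a+b-\gamma)+a$. Hence $\hat A_\phi=\sum\hat\phi_kR_k$, where
\[
R_k=\int_0^1t^{m-1-k}\big(t^2b-t(a+b-\gamma)+a\big)^k\,dt .
\]
The substitution $s=tb$ gives
\[
b^mR_k=\int_0^bs^{m-1-k}\big((s-a)(s-b)+\gamma s\big)^k\,ds .
\]
Transposition replaces $\zeta$ by $-\xi-\zeta$, which interchanges $a$ and $b$. Therefore $\hat Q_\phi=\sum\hat\phi_kg_k$, where
\begin{equation}\label{gk}
g_k=\int_a^bs^{m-1-k}\big((s-a)(s-b)+\gamma s\big)^k\,ds=\sum_{j=0}^k\binom kj\gamma^{k-j}h_j
\end{equation}
and
\begin{equation}\label{hj}
h_j=(-1)^j(b-a)^{2j+1}\int_0^1t^j(1-t)^j\big(a+t(b-a)\big)^{m-1-j}\,dt .
\end{equation}
Since $b-a=2\xi\cdot\zeta+\gamma$, the polynomial $h_j$ belongs to $\Pc$. Its part of degree $2m-1$ in $\zeta$ is
\begin{equation}\label{top}
c_j(\xi\cdot\zeta)^{2j+1}a^{m-1-j},\qquad c_j\ne0 .
\end{equation}
Thus $Q_\phi$ has order at most $2m-1$. Note also that $g_k$ and $h_k$, as polynomials in $a,b,\gamma$, lie in the ideal generated by $a^m$ and $b^m$. The family $\{Q_\phi\}$ is invariant under translations, rotations and dilations.

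For unit vectors $\theta_1,\dots,\theta_m\in\R^n$ define
\[
J(\xi)=\prod_i(\theta_i\cdot\xi)\prod_{i<j}\big((\theta_i-\theta_j)\cdot\xi\big)\big((\theta_i+\theta_j)\cdot\xi\big).
\]

\begin{lemma}\label{lem:inverse}
There are linear functionals $\Pi_k(\xi)$ and $N_k(\xi)$ on $\Pc$, polynomial in $\xi$, such that $\Pi_k(\xi)R_j=\delta_{jk}$ and $N_k(\xi)g_j=J(\xi)\delta_{jk}$. Consequently
\[
\phi_k=\Pi_k(\PD)A_\phi,\qquad J(\PD)\phi_k=N_k(\PD)Q_\phi .
\]
\end{lemma}

\begin{proof}
The leading part of $R_j$ in $\zeta$ is a positive multiple of $a^j$. The coefficients of $\zeta_1^{2i}$ in $R_j$, for $0\le i,j<m$, therefore form a triangular matrix with constant nonzero diagonal. Its inverse is polynomial in $\xi$ and gives the $\Pi_k$.

Next evaluate the parts of degree $2m-1$ of the $g_j$ at $\zeta=\theta_1,\dots,\theta_m$. By \eqref{gk} and \eqref{top}, we obtain the matrix $(c_j(\theta_i\cdot\xi)^{2j+1})$ times a triangular matrix with unit diagonal. By Vandermonde's formula its determinant is a nonzero multiple of $J(\xi)$. Cramer's rule gives the $N_k$.
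\end{proof}

Let $\mathcal I_\xi\subset\C[\zeta]$ be the ideal generated by $a^m$ and $b^m$. The next lemma is proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:algebra}
There are finitely many linear functionals $\lambda_i$, each a finite linear combination of derivatives at a point $\frac12(-e_1+i\omega)$ with $\omega\perp e_1$ a real unit vector, such that
\begin{itemize}
\item[1.] each $\lambda_i$ annihilates $\mathcal I_{e_1}$;
\item[2.] the common kernel of the $\lambda_i$ in $\Pc$ is spanned by $g_0(e_1,\cdot),\dots,g_{m-1}(e_1,\cdot)$.
\end{itemize}
\end{lemma}

By rotation and scaling it follows that
\begin{equation}\label{ideal}
\mathcal I_\xi\cap\Pc=\operatorname{span}\{g_k(\xi,\cdot)\}\qquad\text{for }\xi\in\R^n\setminus\{0\}.
\end{equation}

\subsection{Invariance under inversion}
Let $\Kc$ be the Kelvin transform from Appendix \ref{sec:kelvin}.

\begin{lemma}\label{lem:kelvin}
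If $\psi\in\mathcal E'(\R^n\setminus\{0\})^m$, then $\Kc^tQ_\psi\Kc=Q_\phi$ for some $\phi$ supported in the image of $\supp\psi$ under $x\mapsto x/|x|^2$.
\end{lemma}

\begin{proof}
Put $A=\Kc A_\psi\Kc$. This operator has order at most $2m-2$, and its coefficients are supported in the stated set. By \eqref{kelvin}, the operator $\Kc^tQ_\psi\Kc$ equals $\Delta^mA-A^t\Delta^m$, and it has order at most $2m-1$. Define $\phi_k=\Pi_k(\PD)A$.

For real $\xi\ne0$, \eqref{ideal} gives $b^m\hat A-a^m\widehat{A^t}=\sum z_kg_k$ for some numbers $z_k$. Hence $a^m$ divides $b^m(\hat A-\sum z_kR_k)$. The polynomials $a$ and $b$ are coprime, since $a$ is homogeneous in $\zeta$ while $b-a$ is affine and not homogeneous. Comparing degrees, we get $\hat A=\sum z_kR_k$. Applying $\Pi_k(\xi)$ shows that $z_k=\hat\phi_k(\xi)$. Thus $A=A_\phi$.
\end{proof}

\subsection{Boundary behaviour}
For an open set $\Sigma\subset\PD\Omega$, let $\mathcal F_\Sigma$ consist of those $u\in C^\infty(\Ob)$ which vanish near $\PD\Omega\setminus\Sigma$, are $O(d^m)$ on $\PD\Omega$, and are such that $\Delta^mu$ vanishes to infinite order on $\PD\Omega$. The following lemma is also proved in Section \ref{sec:lemmas}.

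\begin{lemma}\label{lem:boundary}
Let $\phi\in C^\infty(\Ob)^m$.
\begin{itemize}
\item[1.] If $\phi_k=O(d^k)$ for all $k$ and $u=O(d^m)$ on $\Sigma$, then $A_\phi u=O(d^m)$ on $\Sigma$.
\item[2.] If $A_\phi u=O(d^m)$ on $\Sigma$ for all $u\in\mathcal F_\Sigma$, then $\phi_k=O(d^k)$ on $\Sigma$ for all $k$.
\end{itemize}
\end{lemma}

\section{Local recovery of the coefficients}\label{sec:local}

In this section $Q$ has order at most $2m-1$ and its coefficients are distributions. For a smooth function $w(x,y)$ we write
\[
Q[w]=\sum_\alpha\big\langle q_\alpha,\PD_x^\alpha w(x,y)|_{y=x}\big\rangle
\]
whenever the supports allow it. Thus $Q[u\otimes v]=\langle Qu,v\rangle$.

\begin{proposition}\label{prop:half}
Suppose that the coefficients of $Q$ are compactly supported in $\{x_1\le\rho_1\}$. Let $S\in\mathcal E'(\R^{2n})$ be supported in $\{x_1+y_1\le2\rho\}$, and assume that
\[
Q[w]=\langle S,w\rangle\quad\text{whenever}\quad w\in C^\infty(\R^{2n}),\ \ \Delta_x^mw=\Delta_y^mw=0 .
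\]
Then $Q=Q_\psi$ in $\{x_1>\rho\}$ for some $\psi\in\mathcal D'(\R^n)^m$ supported in $\{x_1\le\rho_1\}$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Fix $\xi'\in\R^{n-1}$ and $\epsilon>0$, and let $\xi=(-s,i\xi')$ with $s\to+\infty$. We claim that
\begin{equation}\label{dist}
\operatorname{dist}\big(\hat Q(\xi,\cdot),\operatorname{span}\{g_k(\xi,\cdot)\}\big)=O(e^{(\rho+\epsilon)s})
\end{equation}
in any fixed norm on $\Pc$.

Put $\sigma=(s^2-|\xi'|^2)^{1/2}$ and $\tilde e=-\xi/\sigma$. Then $\tilde e\cdot\tilde e=1$ and $\tilde e=e_1+O(1/s)$. Let $\Theta_s$ be the reflection in $e_1^\perp$ followed by the reflection in $(e_1+\tilde e)^\perp$. It preserves the dot product on $\C^n$, maps $e_1$ to $\tilde e$, and equals $I+O(1/s)$. The matrix $L_s=-\sigma\Theta_s$ therefore satisfies
\[
L_se_1=\xi,\qquad L_s=-sI+O(1),\qquad g_k(\xi,L_s\eta)=\sigma^{2m+2k}g_k(e_1,\eta).
\]
With the functionals of Lemma \ref{lem:algebra} acting in the variable $\eta$, define
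\[
w_i(x,y)=\lambda_i\Big[\exp\big(x\cdot L_s\eta-y\cdot L_s(e_1+\eta)\big)\Big].
\]
Applying $\Delta_x^m$ or $\Delta_y^m$ multiplies the exponential by a generator of $\mathcal I_{e_1}$ times $\sigma^{2m}$. Hence $\Delta_x^mw_i=\Delta_y^mw_i=0$.

At $\eta=\frac12(-e_1+i\omega)$, the real parts of $L_s\eta$ and $-L_s(e_1+\eta)$ are both $\frac s2e_1+O(1)$. On bounded sets, each derivative of $w_i$ is thus bounded by a power of $s$ times $e^{s(x_1+y_1)/2}$. It follows that
\[
\lambda_i\big[\hat Q(\xi,L_s\,\cdot)\big]=Q[w_i]=\langle S,w_i\rangle=O(e^{(\rho+\epsilon)s}).
\]
By Lemma \ref{lem:algebra} and finite dimensionality, $\hat Q(\xi,L_s\,\cdot)$ is within $O(e^{(\rho+\epsilon)s})$ of the span of the $g_k(e_1,\cdot)$. Composing with the bounded matrices $L_s^{-1}$ proves \eqref{dist}.

\smallskip
\textbf{Step 2.} Choose the $\theta_i$ so that the numbers $\theta_i\cdot e_1$ are positive and distinct. Write $N=(N_0,\dots,N_{m-1})$ and set
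\[
F=J(\PD)Q-Q_{N(\PD)Q},
\]
where $J(\PD)$ acts on the coefficients. We show that $F=0$ in $\{x_1>\rho\}$.

We have $\hat F=J\hat Q-\sum_k(N_k\hat Q)g_k$. The linear map taking $\hat Q(\xi,\cdot)$ to $\hat F(\xi,\cdot)$ is polynomial in $\xi$ and annihilates every $g_j(\xi,\cdot)$. By \eqref{dist}, each coefficient $f$ of $F$ satisfies $\hat f(-s,i\xi')=O(e^{(\rho+2\epsilon)s})$.

Let $f_{\xi'}\in\mathcal E'(\R)$ be the partial Fourier transform of $f$ in $x'$. The entire function $e^{-(\rho+2\epsilon)s}\langle f_{\xi'},e^{sx_1}\rangle$ has exponential type. It is bounded on the positive real axis and polynomially bounded on the imaginary axis. By the Phragm\'en--Lindel\"of principle in two quadrants, it is polynomially bounded for $\operatorname{Re}s\ge0$. The Paley--Wiener theorem gives $\supp f_{\xi'}\subset(-\infty,\rho+2\epsilon]$. As $\xi'$ and $\epsilon$ are arbitrary, $f=0$ for $x_1>\rho$.

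\smallskip
\textbf{Step 3.} Every factor of $J(\PD)$ is the derivative along a real vector with nonzero first component. It has a fundamental solution supported on a ray along which $x_1\to-\infty$. The convolution $Y$ of these is a fundamental solution of $J(\PD)$ supported in $\{x_1\le0\}$. Put $\psi=Y*N(\PD)Q$. Then $\psi$ is supported in $\{x_1\le\rho_1\}$, and $Q-Q_\psi=Y*F$ vanishes for $x_1>\rho$.
\end{proof}

We now pass from half spaces to balls. Write $B_r=\{|x|<r\}$.

\begin{proposition}\label{prop:ball}
Let $Q$ be defined in $B_3$. Let $\Bc\in\mathcal D'(B_3\times B_3)$ vanish in $B_{5/6}\times B_{5/6}$, and assume that
\begin{equation}\label{kernel}
\langle Qu,v\rangle=\langle\Bc,\Delta^mu\otimes\Delta^mv\rangle\qquad\text{for }u,v\in C_c^\infty(B_3).
\end{equation}
If $|x_*|=1$, there are a connected open set $V\subset B_3$ containing $x_*$ and $x_*/2$, and $\phi\in\mathcal D'(V)^m$ vanishing near $x_*/2$, such that $Q=Q_\phi$ in $V$.
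\end{proposition}

\begin{proof}
We may assume $x_*=e_1$. Over $\{|x|>1/3\}$ define $Q^*=\Kc^tQ\Kc$ and
\[
\langle\Bc^*,f\otimes g\rangle=\langle\Bc,\Kc^tf\otimes\Kc^tg\rangle .
\]
By \eqref{kelvin}, the pair $Q^*,\Bc^*$ also satisfies \eqref{kernel}. Hence $Q^*[w]=\langle\Bc^*,\Delta_x^m\Delta_y^mw\rangle$ for all test functions $w$. Moreover, $\Bc^*$ vanishes where both $|x|$ and $|y|$ exceed $6/5$. In particular $Q^*=0$ for $|x|>6/5$.

Choose $\chi\in C_c^\infty(\{1/3<|x|<5/4\})$ equal to $1$ near $\{1/2\le|x|\le6/5\}$. The operator $Q_1=\chi Q^*\chi$ has compactly supported coefficients and equals $Q^*$ for $|x|>1/2$. If $\Delta_x^mw=\Delta_y^mw=0$, then
\[
Q_1[w]=Q^*[\chi(x)\chi(y)w]=\big\langle\Bc^*,[\Delta_x^m,\chi(x)]\,[\Delta_y^m,\chi(y)]\,w\big\rangle .
\]
The right hand side defines a compactly supported distribution $S$. On its support, each of $|x|$ and $|y|$ is either less than $1/2$ or between $6/5$ and $5/4$, and they do not both exceed $6/5$. Thus $x_1+y_1\le7/4$ on $\supp S$.

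Proposition \ref{prop:half} gives $\psi$ with $Q^*=Q_\psi$ for $x_1>7/8$ and $\psi=0$ for $x_1>6/5$. Let $V^*\Subset\{x_1>7/8\}$ be a convex open neighbourhood of the segment $[e_1,2e_1]$. Multiply $\psi$ by a function in $C_c^\infty(\{x_1>7/8\})$ which equals $1$ on $V^*$. Now apply Lemma \ref{lem:kelvin}, and let $V$ be the image of $V^*$ under the inversion.
\end{proof}

\section{Proof of Theorem \ref{thm:linear}}\label{sec:global}

\subsection{Continuation of the gauge}
Take a smooth function on $\PD\Omega$ which is positive on $\Gamma$ and zero elsewhere, and move $\PD\Omega$ along the outer normal by a small multiple of this function. We obtain a smooth bounded connected open set $M\supset\Omega\cup\Gamma$ with $\PD\Omega\setminus\Gamma\subset\PD M$. Put $E=M\setminus\Ob$, and fix a ball $E_0\Subset E$.

Let $Gf\in H_0^m(M)$ be the solution of $\Delta^mu=f$ in $M$. The operator $G$ is symmetric, maps $L^2(M)$ to $H^{2m}(M)$, and is continuous on $C^\infty(\overline M)$; see \cite[Chapter 2]{GGS}. By duality it maps $\mathcal E'(M)$ to $\mathcal D'(M)$. Set
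\[
\Hc=\{Gf:f\in C_c^\infty(E_0)\}.
\]
We repeatedly use that solutions of $\Delta^mu=0$ are real analytic.

\begin{lemma}\label{lem:jets}
At each $x_0\in M\setminus\overline{E_0}$, every jet of order $2m-1$ is the jet of a function in $\Hc$. Consequently, if $V\subset M\setminus\overline{E_0}$ is open and $A_\phi u=0$ in $V$ for all $u\in\Hc$, then $\phi=0$ in $V$.
\end{lemma}

\begin{proof}
Let $T$ be a distribution of order at most $2m-1$, supported at $x_0$, which annihilates $\Hc$. Then $GT$ vanishes in $E_0$ and is polyharmonic in the connected set $M\setminus\{x_0\}$. Hence $GT$ is supported at $x_0$. It follows that $T=\Delta^mGT$ is zero or has order at least $2m$, so $T=0$. This proves the first statement.

Now choose functions in $\Hc$ whose jets form a basis at $x_0\in V$, and hence at all nearby points. They show that the coefficients of $A_\phi$ vanish near $x_0$. Lemma \ref{lem:inverse} gives $\phi=0$ there.
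\end{proof}

In the rest of this subsection $Q$ has coefficients in $L^\infty(\Omega)$, extended by zero to $M$, and satisfies \eqref{identity}. If $f\in C_c^\infty(E)$, then $Gf|_\Omega\in\Hc_\Gamma$. Therefore
\begin{equation}\label{EE}
\langle QGf,Gg\rangle=0\qquad\text{for }f,g\in C_c^\infty(E).
\end{equation}
Also, for $\psi\in\mathcal E'(M)^m$ and $f,g\in C_c^\infty(M)$, the definition \eqref{Qphi} gives
\begin{equation}\label{gaugeform}
\langle Q_\psi Gf,Gg\rangle=\langle A_\psi Gf,g\rangle-\langle A_\psi Gg,f\rangle .
\end{equation}

\begin{lemma}\label{lem:subtract}
Let $W\subset M$ be a connected open set containing $E_0$. Suppose that $\psi\in\mathcal E'(M)^m$ vanishes in $E_0$ and that $Q'=Q-Q_\psi$ vanishes in $W$. Then $\langle Q'Gf,Gg\rangle=0$ for all $f,g\in C_c^\infty(W)$.
\end{lemma}

\begin{proof}
For $f,g\in C_c^\infty(E_0)$ this follows from \eqref{EE} and \eqref{gaugeform}. For fixed $f$, the expression is a distribution in $g$. It is polyharmonic in $W$, because $\langle Q'Gf,G\Delta^mv\rangle=\langle Q'Gf,v\rangle=0$ for $v\in C_c^\infty(W)$. The same holds with the roles of $f$ and $g$ interchanged. We continue analytically, first in $g$ and then in $f$.
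\end{proof}

\begin{proposition}\label{prop:global}
There is $\phi\in\mathcal D'(M)^m$, vanishing in $E$, such that in $M\setminus\overline{E_0}$
\begin{equation}\label{good}
Q=Q_\phi\qquad\text{and}\qquad G(Qu)=A_\phi u\quad\text{for all }u\in\Hc .
\end{equation}
\end{proposition}

\begin{proof}
Call a point of $M\setminus\overline{E_0}$ \emph{good} if \eqref{good} holds in a neighbourhood of it, for some $\phi$ defined there. By Lemma \ref{lem:jets} these local tuples agree on overlaps. By \eqref{EE}, the points of $E\setminus\overline{E_0}$ are good with $\phi=0$. Thus $\phi$ is defined on the open set $U$ consisting of $E$ and all good points, and $Q=Q_\phi$ in $U$. Let $U_0$ be the component of $U$ containing $E_0$. We must show that $U_0=M$.

Otherwise $U_0$ has a boundary point in $M$, and this point is not in $E$. Choose $p\in U_0$ close to it. Put $r=\operatorname{dist}(p,\PD U_0)$, and take $x_*\in\PD U_0$ with $|x_*-p|=r$. We may assume that $B(p,3r)\Subset M\setminus\overline{E_0}$. Note that $x_*\notin U$.

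Take a connected open set $W\Subset U_0$ containing $E_0$ and $B(p,5r/6)$. Let $\psi$ be $\phi$ multiplied by a function in $C_c^\infty(U_0)$ which equals $1$ on $W$, and put $Q'=Q-Q_\psi$. Let $\Bc$ be the Schwartz kernel of the bilinear form $\langle Q'Gf,Gg\rangle$. Then $Q'$ and $\Bc$ satisfy \eqref{kernel} in $M$, and $\Bc=0$ in $W\times W$ by Lemma \ref{lem:subtract}.

We apply Proposition \ref{prop:ball} after a translation and a dilation. It gives a connected open set $V\subset B(p,3r)$ containing $x_*$ and $x_{**}=(p+x_*)/2$, and a tuple $\phi'$ vanishing near $x_{**}$, such that $Q'=Q_{\phi'}$ in $V$.

Let $u\in\Hc$. By \eqref{gaugeform} we have $G(Q'u)=G(Qu)-A_\psi u$, and this distribution vanishes in $W$. Since $\Delta^mu=0$ in $V$,
\[
\Delta^m\big(G(Q'u)-A_{\phi'}u\big)=Q'u-Q_{\phi'}u=0\quad\text{in }V.
\]
The distribution in parentheses vanishes near $x_{**}\in W$, and hence in all of $V$. So \eqref{good} holds in $V$ with $\psi+\phi'$ in place of $\phi$. Thus $x_*$ is good, which is a contradiction.
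\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}
In Steps 1--3 we assume \eqref{identity} and take $\phi$ from Proposition \ref{prop:global}.

\smallskip
\textbf{Step 1.} We show that $\phi|_\Omega\in C^\infty(\Ob)^m$.

By Lemma \ref{lem:inverse}, $J(\PD)\phi_k|_\Omega\in C^\infty(\Ob)$ for every choice of $\theta_1,\dots,\theta_m$. Let $\xi\in\C^n\setminus\{0\}$. The function $\theta\cdot\xi$ is continuous and nonconstant on the connected set $S^{n-1}$, so its square takes infinitely many values. Hence $J(\xi)\ne0$ for some choice of the $\theta_i$. By Hilbert's Nullstellensatz, the ideal generated by all the polynomials $J$ contains every monomial of sufficiently high degree. Thus all derivatives of $\phi_k|_\Omega$ of high order belong to $C^\infty(\Ob)$, and so does $\phi_k|_\Omega$.

\smallskip
\textbf{Step 2.} We prove (B1).

For $u\in\Hc$, the function $G(Qu)\in H^{2m}(M)$ vanishes in $E$ and equals $A_\phi u$ in $\Omega$. Hence $A_\phi u=O(d^{2m})$ on $\Gamma$. Write $A_\phi=\sum p_\alpha\PD^\alpha$, and suppose that all $p_\alpha$ are $O(d^j)$ on $\Gamma$ for some $0\le j<2m$. Then
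\[
0=\PD_\nu^j(A_\phi u)=\sum_\alpha(\PD_\nu^jp_\alpha)\,\PD^\alpha u\quad\text{on }\Gamma .
\]
By Lemma \ref{lem:jets}, all $p_\alpha$ are $O(d^{j+1})$ on $\Gamma$. Induction gives (B1).

\smallskip
\textbf{Step 3.} We prove (B2).

On $\Gamma$ it follows from (B1) and Lemma \ref{lem:boundary}. By continuity it remains to treat $\Sigma=\PD\Omega\setminus\overline\Gamma$.

Let $f,g\in C_c^\infty(\Omega)$. Apply Lemma \ref{lem:subtract} with $W\Subset M$ containing $E_0$ and the supports of $f$ and $g$, and with $\psi$ a cutoff of $\phi$ equal to $\phi$ in $W$. By \eqref{gaugeform}, and since $g$ is arbitrary,
\[
A_\phi Gf=G\big(QGf+A_\phi^tf\big)\quad\text{in }\Omega .
\]
The right hand side lies in $H_0^m(M)$, and $M$ coincides with $\Omega$ near $\Sigma$. Thus $A_\phi Gf=O(d^m)$ on $\Sigma$.

Now let $u\in\mathcal F_\Sigma$, extended by zero to $M$. Then $u=G\Delta^mu$, and $\Delta^mu$ is a limit in $C^\infty(\overline M)$ of functions in $C_c^\infty(\Omega)$. Hence $A_\phi u=O(d^m)$ on $\Sigma$, and Lemma \ref{lem:boundary} gives (B2).

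\smallskip
\textbf{Step 4.} We prove the converse and the uniqueness of $\phi$.

Let $\phi$ satisfy (B1) and (B2), and let $u,v\in\Hc_\Gamma$. Then $Q_\phi u=\Delta^mA_\phi u$. By Green's formula, $\int_\Omega(Q_\phi u)v\,dx$ is a sum of boundary integrals, each involving $2m-1$ derivatives shared between $A_\phi u$ and $v$. The integrands vanish on $\overline\Gamma$ by (B1). They vanish on $\PD\Omega\setminus\overline\Gamma$ because both functions are $O(d^m)$ there, by Lemma \ref{lem:boundary}. This proves \eqref{identity}.

Finally, suppose that $Q_\phi=0$ and that (B1) holds. If $u$ is a polynomial of degree less than $2m$, then $A_\phi u$ is polyharmonic and has zero Cauchy data on $\Gamma$. Its extension by zero is polyharmonic in $M$, so $A_\phi u=0$. Therefore $A_\phi=0$, and $\phi=0$ by Lemma \ref{lem:inverse}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\phi$ from Proposition \ref{prop:global}. The principal symbol of $Q$ is divisible by $a^{m-k_0}$, where $k_0=0$ in part 1 and $k_0=1$ in part 2. Suppose that the largest $k$ with $\phi_k\ne0$ satisfies $k\ge k_0$. By \eqref{gk} and \eqref{top}, the principal symbol equals $c_ka^{m-1-k}(\zeta\cdot\nabla)^{2k+1}\phi_k$ modulo $a^{m-k}$. Hence $(\zeta\cdot\nabla)^{2k+1}\phi_k=0$ in $M$ whenever $\zeta\cdot\zeta=0$.

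Taking $\zeta=e_j+ie_l$ shows that $\phi_k$ is annihilated by the elliptic operator $\sum_{j<l}(\PD_j^2+\PD_l^2)^{2k+1}$. Thus $\phi_k$ is real analytic in $M$. It vanishes in $E$, so $\phi_k=0$, a contradiction. This proves part 1, and part 2 with $\varphi=\phi_0/m$.
\end{proof}

\section{Proof of Theorem \ref{thm:nonlinear}}\label{sec:nonlinear}

After a translation and a dilation we may assume that $B\supset\{|x|\le e^{2\pi+2}\}$. Write $|x|=r=e^t$, and let $\Lambda$ and $\widetilde P$ be as in Appendix \ref{sec:kelvin}.

\smallskip
\textbf{Step 1.} Construction of the operators.

Put $\kappa_j=j-\frac{m-1}2$ for $0\le j\le m-1$, and let $p(\tau)=\prod_j(\tau-i\kappa_j)$. This polynomial has real coefficients. Define polynomials $X$ and $Z$ by
\[
p(\tau\mp\mu)=X(\tau,\mu^2)\mp\mu Z(\tau,\mu^2).
\]
We also write $X=X(\PD_t,\Lambda)$ and $Z=Z(\PD_t,\Lambda)$. These are commuting differential operators on $\R\times S^{n-1}$, of orders $m$ and $m-1$. For $\beta\in C_c^\infty(\R)$, acting by multiplication, set
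\begin{equation}\label{Pbeta}
P_\beta=(X+Z\beta)(X+\beta Z)-\Lambda Z^2=P_0+X\beta Z+Z\beta X+Z\beta^2Z .
\end{equation}
Here $P_0=\prod_j((\PD_t-i\kappa_j)^2-\Lambda)$ has real coefficients. Since $\sum\kappa_j=0$, it differs from $(\PD_t^2-\Lambda)^m$ by an operator of order at most $2m-2$. The same is true of $\widetilde P$.

Choose a real function $\chi\in C_c^\infty((-2,2\pi+2))$ equal to $1$ on $[-1,2\pi+1]$, and define
\[
\Lc_\beta=(-\Delta)^m+(-1)^m\chi(t)\,r^{-m-n/2}\,(P_\beta-\widetilde P)\,r^{n/2-m}.
\]
This operator has the form \eqref{operator}, and part 3 of the theorem holds. By \eqref{polar}, for $-1<t<2\pi+1$ the equation $\Lc_\beta u=0$ is equivalent to $P_\beta(r^{n/2-m}u)=0$.

Let $\mathcal V$ be the space of functions
\[
\beta(t)=\mathbf 1_{[0,2\pi]}(t)\,F(e^{imt}),\qquad F(z)=z\,f(z)\exp\big(-(1-z)^{-1/2}\big),
\]
where $f$ is any polynomial and the principal square root is used. The function $F$ is holomorphic in the unit disc, is smooth on its closure, and satisfies $F(0)=0$. It vanishes to infinite order at $z=1$, since $\operatorname{Re}(1-z)^{-1/2}\ge|2(1-z)|^{-1/2}$ on the disc. Hence $\mathcal V$ is an infinite dimensional subspace of $C_c^\infty(\R)$.

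\smallskip
\textbf{Step 2.} Replace $\Lambda$ by a number $\mu^2$, $\mu\in\R$, so that $P_\beta$ becomes an ordinary differential operator of order $2m$. We claim that its transfer matrix from $t=0$ to $t=2\pi$ is the same for all $\beta\in\mathcal V$.

Since $X$ and $Z$ commute, $Z(X+\beta Z)=(X+Z\beta)Z$. This gives the two factorizations
\begin{equation}\label{factor}
P_\beta=(X+Z\beta\pm\mu Z)\,T_\pm,\qquad T_\pm=X+\beta Z\mp\mu Z=p(\PD_t\mp\mu)+\beta Z .
\end{equation}
Consider the equation
\[
p(\PD_t-\mu)y+F(e^{imt})Zy=0,
\]
which has order $m$ and leading coefficient $1$. Its coefficients have period $2\pi/m$, are holomorphic for $\operatorname{Im}t>0$, and are continuous for $\operatorname{Im}t\ge0$. Let $\Phi(s)$ be its transfer matrix along the segment from $is$ to $is+2\pi/m$.

By analytic continuation and periodicity, the matrices $\Phi(s)$ with $s>0$ are conjugate to each other. They converge to $\Phi(0)$ as $s\to0$. As $s\to\infty$ they converge to the transfer matrix of $p(\PD_t-\mu)$, because $F(0)=0$. The characteristic polynomial of $\Phi(0)$ is therefore
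\[
\prod_{j=0}^{m-1}\big(z-e^{2\pi(\mu+i\kappa_j)/m}\big)=z^m-(-1)^{m-1}e^{2\pi\mu}.
\]
By the Cayley--Hamilton theorem, the transfer matrix of $T_+$ from $0$ to $2\pi$ is
\[
\Phi(0)^m=(-1)^{m-1}e^{2\pi\mu}I ,
\]
which does not depend on $\beta$.

Thus the solution of $T_+y=0$ which equals $e^{(\mu+i\kappa_j)t}$ for $t\le0$ equals the same exponential for $t\ge2\pi$. The same holds for $T_-$ and $e^{(-\mu+i\kappa_j)t}$. By \eqref{factor} all these functions solve $P_\beta y=0$, and for $\mu\ne0$ they form a basis of solutions. This proves the claim for $\mu\ne0$. The case $\mu=0$ follows by continuity.

\smallskip
\textbf{Step 3.} We prove part 1.

Let $\beta_1,\beta_2\in\mathcal V$, and let $u\in H^{2m}(\Omega)$ solve $\Lc_{\beta_1}u=0$. Then $v=r^{n/2-m}u$ is a smooth solution of $P_{\beta_1}v=0$ for $-1<t<2\pi+1$. Let $v_l$ be its projection to the spherical harmonics of degree $l$, on which $\Lambda=(l+\frac{n-2}2)^2$. By Step 2 there is a smooth function $w_l$, taking values in the same spherical harmonics and supported in $0\le t\le2\pi$, such that $P_{\beta_2}(v_l+w_l)=0$. Equivalently,
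\[
P_{\beta_2}w_l=(P_{\beta_1}-P_{\beta_2})v_l .
\]
For functions $w$ supported in $[0,2\pi]\times S^{n-1}$, ellipticity gives
\[
\|w\|_{H^{2m}}\le C\big(\|P_{\beta_2}w\|_{L^2}+\|w\|_{L^2}\big).
\]
If $w$ contains only spherical harmonics of degree at least $l_0$, then $\|w\|_{L^2}\le Cl_0^{-2}\|w\|_{H^{2}}$. So the last term can be absorbed when $l_0$ is large. Applying the resulting estimate to finite sums of the $w_l$, we see that $w=\sum w_l$ converges in $H^{2m}$.

The function $\tilde u=u+r^{m-n/2}w$ solves $\Lc_{\beta_2}\tilde u=0$ in $\Omega$ and equals $u$ near $\PD\Omega$. Hence $C_{\Lc_{\beta_1}}\subset C_{\Lc_{\beta_2}}$. Equality follows by symmetry.

\smallskip
\textbf{Step 4.} We prove part 2.

The symbol of order $2m-1$ of $e^{-\varphi}\Lc_{\beta_1}e^\varphi-\Lc_{\beta_1}$ is $(-1)^m2m(\nabla\varphi\cdot\zeta)(\zeta\cdot\zeta)^{m-1}$. Since $m\ge2$, it vanishes on the complex cone $\zeta\cdot\zeta=0$. Denote the principal symbols of $\PD_t$ and $\Lambda$ by $\tau$ and $\mu^2$, so that this cone is $\tau^2=\mu^2$. By \eqref{Pbeta}, the symbol of order $2m-1$ of $P_{\beta_2}-P_{\beta_1}$ is
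\[
(\beta_2-\beta_1)\,\frac{(\tau+\mu)^{2m}-(\tau-\mu)^{2m}}{2\mu}.
\]
At $\tau=\mu=1$ it equals $2^{2m-1}(\beta_2-\beta_1)$. Thus $\Lc_{\beta_1}$ and $\Lc_{\beta_2}$ are not conjugate unless $\beta_1=\beta_2$. \qed

\section{Two algebraic lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:algebra}]
Let $\xi=e_1$ and $\ell=b-a=2\zeta_1+1$. In the ring $\C[a,b]=\C[a,\ell]$, give $a$ weight $2$ and $\ell$ weight $1$. The weight of a polynomial is the largest weight of its monomials $a^i\ell^j$.

\smallskip
\textbf{Step 1.} We show that a polynomial $f$ in the ideal $(a^m,b^m)\subset\C[a,b]$ of weight at most $2m-1$ is a linear combination of $h_0,\dots,h_{m-1}$.

The components of $f$ which are homogeneous in the ordinary sense satisfy the same hypotheses. So we may assume that $f$ is homogeneous of degree $m+k$ with $k\ge0$. The monomial $a^{m+k-j}\ell^j$ has weight $2m+2k-j$, so $\ell^{2k+1}$ divides $f$. If $k\ge m$, this forces $f=0$.

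Let $k<m$. The polynomial $f(1,b)$ involves only the $2k+2$ powers $b^0,\dots,b^k$ and $b^m,\dots,b^{m+k}$, and it vanishes to order $2k+1$ at $b=1$. By Vandermonde's formula these $2k+1$ linear conditions are independent. Hence $f$ lies in a one dimensional space, which contains $h_k$ by \eqref{hj}.

Note also that a nonzero combination of the $h_k$ has weight exactly $2m-1$, since their leading monomials $\ell^{2k+1}a^{m-1-k}$ are distinct.

\smallskip
\textbf{Step 2.} Choose a basis $\{H\}$ of the harmonic polynomials in $\zeta'=(\zeta_2,\dots,\zeta_n)$ which consists of homogeneous polynomials and contains $1$. For $n=2$ take $\{1,\zeta_2\}$. The products $H(\zeta')(\zeta'\cdot\zeta')^i\zeta_1^j$ form a homogeneous basis of $\C[\zeta]$, and hence so do the products $Ha^i\zeta_1^j$. Therefore every $F\in\Pc$ can be written uniquely as
\[
F=\sum_HH(\zeta')F_H(a,b),\qquad\text{where }F_H\text{ has weight at most }2m-1-\deg H .
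\]
For $(a,b)$ near $0$ and $\omega\in S^{n-2}$, put
\[
\zeta(a,b,\omega)=\big(\zeta_1,\ i(\zeta_1^2-a)^{1/2}\omega\big),\qquad\zeta_1=\tfrac12(b-a-1).
\]
At this point the polynomials $a$ and $b$ take the indicated values, and $\zeta(0,0,\omega)=\frac12(-e_1+i\omega)$. Thus the functionals
\[
F\mapsto\PD_a^j\PD_b^lF\big(\zeta(a,b,\omega)\big)\big|_{a=b=0},\qquad0\le j,l<m,\quad\omega\in S^{n-2},
\]
have the required form and annihilate $\mathcal I_{e_1}$. In particular they annihilate the $g_k(e_1,\cdot)$.

Suppose that they all annihilate $F\in\Pc$. The restrictions of the $H$ to $S^{n-2}$ are linearly independent. Hence each $(\zeta_1^2-a)^{(\deg H)/2}F_H$ lies in the ideal generated by $a^m$ and $b^m$ in the ring of power series. The first factor is a unit, so $F_H\in(a^m,b^m)$. By Step 1, $F_H=0$ for $H\ne1$, and $F_1$ is a combination of the $h_k$. By \eqref{gk} it is then a combination of the $g_k(e_1,\cdot)$. Since $\Pc$ is finite dimensional, finitely many of the functionals suffice.
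\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
Let $A_k(\varphi)$ be the $k$th term of \eqref{Aphi} with $\phi_k=\varphi$. Let $A_k^\omega(\varphi)$ be the same expression with $(\omega\cdot\nabla_z)^{2k}$ in place of $\Delta_z^k$. Then $A_k$ is a constant multiple of the average of $A_k^\omega$ over $\omega\in S^{n-1}$, and $A_k^\omega$ acts along the lines parallel to $\omega$.

\smallskip
\textbf{Step 1.} In one variable we have $A_k(x^j)x^p=C(k,j,p)\,x^{j+p-2k}$ for a constant $C(k,j,p)$. Write $(y)_e=y(y-1)\cdots(y-e+1)$. The Leibniz rule and the beta integral give
\[
C(k,j,p)=\frac{(2k)!}{(m+k)!}\sum_{i=0}^{2k}(-1)^i\binom ji\,(p)_{2k-i}\,(m-1-k+i)! .
\]
Suppose that $j\le2k$ and $e=m+k-1-p\ge0$. Then
\[
(p)_{2k-i}\,(m-1-k+i)!=p!\,(m-1-k+i)_e ,
\]
which is a polynomial in $i$ of degree $e$. Up to sign, the sum is its $j$th finite difference. Under these assumptions we therefore have
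\begin{equation}\label{C}
C(k,j,p)=0\ \text{ if }j+p\ge m+k,\qquad C(k,j,p)\ne0\ \text{ if }j+p=m+k-1 .
\end{equation}

\smallskip
\textbf{Step 2.} We prove part 1.

If $j\ge k$, $p\ge m$ and $j+p-2k<m$, then $j<2k$ and $p\le m+k-1$. So $C(k,j,p)=0$ by \eqref{C}. Taylor expansion now shows that $A_k^\omega(\phi_k)u$ vanishes to order $m$ at $\Sigma$ along every line with direction $\omega$ which is transversal to $\Sigma$. If $\omega$ is transversal at $x_0\in\Sigma$, these lines foliate a neighbourhood of $x_0$. Hence all derivatives of $A_k^\omega(\phi_k)u$ of order less than $m$ vanish at $x_0$. This holds for almost every $\omega$, and averaging proves part 1.

\smallskip
\textbf{Step 3.} We prove part 2.

Near $\Sigma$ write $\phi_k=\sum_{j<k}d^j\psi_{kj}+O(d^k)$, with $\psi_{kj}$ constant along normals. By part 1 we may discard the remainders. Suppose that some $\psi_{kj}$ is not identically zero. Among such pairs $(k,j)$ choose one for which $w=2k-j$ is maximal and, subject to this, $k$ is minimal. Put $p=m+k-j-1$, so that $m\le p\le2m-2$.

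Take $h\in C_c^\infty(\Sigma)$ with $h\psi_{kj}\not\equiv0$. Solving the Cauchy problem for $\Delta^m$ in formal power series in $d$ and applying Borel's lemma, we find $u\in\mathcal F_\Sigma$ with $u=hd^p+O(d^{p+1})$. The lowest power of $d$ in $A_{k'}(d^{j'}\psi_{k'j'})u$ arises when all derivatives fall on powers of $d$. Since $|\nabla d|=1$,
\[
A_{k'}(d^{j'}\psi_{k'j'})u=C(k',j',p)\,h\psi_{k'j'}\,d^{\,p+j'-2k'}+O(d^{\,p+j'-2k'+1}).
\]
Terms with $2k'-j'<w$ are thus $O(d^{p-w+1})$. The same is true of terms with $2k'-j'=w$ and $k'>k$, by \eqref{C}, because then $j'+p=m+k-1+2(k'-k)\ge m+k'$. As $p-w=m-k-1$, we obtain
\[
A_\phi u=C(k,j,p)\,h\psi_{kj}\,d^{\,m-k-1}+O(d^{\,m-k}).
\]
The constant is nonzero by \eqref{C}. This contradicts $A_\phi u=O(d^m)$.
\end{proof}

\appendix
\section{Polar coordinates and the Kelvin transform}\label{sec:kelvin}

Let $|x|=r=e^t$ and $\Lambda=-\Delta_{S^{n-1}}+\frac{(n-2)^2}4$. Then $\Delta=r^{-2}\big((\PD_t+\frac{n-2}2)^2-\Lambda\big)$. Using $\PD_t\,r^c=r^c(\PD_t+c)$, we obtain
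\begin{equation}\label{polar}
\Delta^m=r^{-m-n/2}\,\widetilde P\,r^{n/2-m},\qquad\widetilde P=\prod_{j=0}^{m-1}\big((\PD_t+m-1-2j)^2-\Lambda\big).
\end{equation}
The Kelvin transform and its transpose are the involutions
\[
\Kc u(x)=|x|^{2m-n}u(x/|x|^2),\qquad\Kc^tf(x)=|x|^{-2m-n}f(x/|x|^2).
\]
Since $\widetilde P$ is invariant under $t\mapsto-t$, \eqref{polar} implies the classical identity
\begin{equation}\label{kelvin}
\Delta^m\Kc=\Kc^t\Delta^m\qquad\text{in }\R^n\setminus\{0\}.
\end{equation}

\end{document}
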